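\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SDRat}{\operatorname{SDRat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
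\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title[Dominant maps to log smooth schemes]
{Finiteness of dominant maps to log smooth schemes of log general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwanari and Moriwaki proved the logarithmic Kobayashi--Ochiai theorem for
semistable varieties. We prove it, in every characteristic, for any proper log
smooth target of log general type and any generically reduced source. When the
dimensions agree, we bound the number of maps exponentially in the log volume of
the source. For a non-reduced log smooth source, finiteness holds if the
characteristic is zero and the source is saturated and integral over the base.
None of these three conditions can be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

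\section*{Introduction}
\renewcommand{\theTheorem}{\Alph{Theorem}}

A complex variety admits only finitely many dominant rational maps to a given
variety of general type. This is the theorem of Kobayashi and Ochiai \cite{KO}.
It was extended to separable maps in positive characteristic by Deschamps and
M\'en\'egaux \cite{DM}, and to open varieties by Tsushima \cite{Ts}. More
recently, in characteristic zero, it was extended to orbifold pairs \cite{BJ},
and varying targets were treated in \cite{BJR}. K.~Kato conjectured an analogue
for log schemes. Iwanari and Moriwaki \cite{IM1,IM2} proved it when the source
and the target are semistable varieties, log smooth and integral over a log
point. Their proof depends on a classification of the log structures on a
semistable variety. The related rigidity theorem of Moriwaki \cite{Mo} is also
about semistable schemes.

In this paper we remove semistability and make the theorem effective. Let $k$ be
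an algebraically closed field and $S=(\Spec k,M_k)$ a fine log point. For fine
log schemes $X$ and $Y$ over $S$, let $\SDRat(X,Y)$ be the set of separably
dominant log rational maps over $S$ that are defined in codimension one. Our main
result is as follows. The invariants in it are defined in Conventions and
terminology (6).

\begin{Theorem}\label{thm:main}
Let $X$ and $Y$ be proper fine log schemes over $S$. Suppose that $Y$ is log
smooth over $S$ and of log general type, and that one of the following holds:
\begin{enumerate}
\item $X$ is generically reduced.
\item $\operatorname{char}(k)=0$, $X$ is saturated, and $X\to S$ is log smooth
and integral.
\end{enumerate}
Then $\SDRat(X,Y)$ is finite. More precisely, there are explicit constants $r$
and $C$, depending only on $Y\to S$, such that
\[
\#\SDRat(X,Y)\le C^{\,h_r(X)+t(X)}.
\]
If $X$ and $Y$ have the same pure dimension, then
\[
\#\SDRat(X,Y)\le C^{\,\vol(X)+t(X)}.
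\]
The term $t(X)$ is zero when $X$ is saturated.
\end{Theorem}

Case (1) contains \cite[Theorem A]{IM1}. In that case the source need not be log
smooth, and the target need not be reduced, saturated, or integral over $S$. For
an arbitrary proper $X$, applying (1) to $X_{\red}$ gives finiteness modulo
nilpotents. Case (2) covers degenerations with multiple components. We also
obtain a statement about automorphisms.

\begin{Corollary}\label{cor:aut}
Let $X$ be proper, saturated, log smooth over $S$ and of log general type. Suppose
that $X$ is reduced, or that $\operatorname{char}(k)=0$ and $X\to S$ is integral.
Then $X$ has only finitely many automorphisms over $S$.
\end{Corollary}

One would like to have finiteness for all proper log smooth $X$ and $Y$. This is
false, and each of the three extra conditions in (2) is needed.

\begin{Theorem}\label{thm:counter}
In each of the following situations there are proper log smooth $X$ and $Y$ over a
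log point, with $Y$ of log general type, such that $\SDRat(X,Y)$ is infinite:
\begin{enumerate}
\item $\operatorname{char}(k)>0$, and $X=Y$ is saturated and integral over $S$.
\item $\operatorname{char}(k)=0$, and $X=Y$ is integral over $S$.
\item $\operatorname{char}(k)=0$, $X$ is saturated, and $Y$ is a smooth curve.
\end{enumerate}
\end{Theorem}

No bound for the number of maps is given in \cite{IM1}. For complex manifolds
with ample canonical bundle, Bandman and Dethloff \cite{BD} gave a bound of the
form $(Av)^{(Bv)^2}$, where $v=\vol(X)$. See \cite{He,NP} for further bounds and
\cite{Ta} for curves. The exponential order in Theorem~\ref{thm:main} is optimal
in every characteristic, even for connected semistable curves
(Remark~\ref{rem:sharp}). For smooth complex curves a polynomial bound is
conjectured in \cite{He}; we do not prove this.

We now outline the proof. As in \cite{IM1}, we pass to the normalizations of the
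irreducible components. Those of $Y$ are toroidal pairs of log general type, and
a map between components has a bounded number of logarithmic lifts. Case (1) is
then a consequence of the following theorem on function fields.

\begin{Theorem}\label{thm:count}
Let $(Y,D)$ be a proper toroidal pair of dimension $m\ge1$, and put
$\omega=\omega_Y(D)$. Suppose that $\omega^{\otimes r}$ defines a birational map
onto its image, and set
\[
e=(m+1)r+1,\qquad \Delta=e\,(re)^m\vol(\omega).
\]
Let $K$ be a finitely generated field over $k$, and let $W$ be a
finite-dimensional $k$-subspace of $\Sym^r_K\Omega^m_{K/k}$. Then there are at
most $\Delta^{(m+2)\dim W}$ separable $k$-embeddings $\phi:k(Y)\to K$ with
$\phi^*H^0(Y,\omega^{\otimes r})\subseteq W$.
\end{Theorem}

The idea of recording a map by its action on pluricanonical forms, and of showing
that this action is bounded, comes from \cite{KO,DM} and \cite[\S\S5--6]{IM1}.
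B\'ezout's theorem was used for such counts in \cite{BD}. We characterize the
pull-backs of $m+2$ forms by differential equations whose degree does not depend
on $K$, and this gives the exponential bound.

Case (2) is reduced to case (1) by a rigidity theorem.

\begin{Theorem}\label{thm:rigid}
Let $X$ and $Y$ be as in Theorem~\ref{thm:main}\,(2), and let $U\subseteq X$ be a
large open set. Let $f,g:U\to Y$ be dominant log morphisms over $S$. If they
agree, as log morphisms, on a dense open subset of $U_{\red}$, then $f=g$.
\end{Theorem}

To prove it, we choose a component on which the difference of $f$ and $g$ has the
smallest order. The leading term of the difference there is a multivalued
logarithmic vector field along $f$. Minimality prevents it from having poles, and
the Bogomolov--Sommese theorem then forces it to vanish.

\subsection*{Conventions and terminology}

\noindent (1) We put $p=\operatorname{char}(k)\ge 0$ and write $k_0$ for the prime
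field. Log structures are fine and are taken in the \'etale topology \cite{Ka}.
We write $\alpha:M_X\to\OO_X$ for the structure map and
$\Mb_X=M_X/\OO_X^\times$. The scheme $X_{\red}$ carries the inverse image of
$M_X$. Since $k^\times$ is divisible, we may fix a splitting
$M_k=Q\times k^\times$ with $Q$ fine and sharp. We put $Q^+=Q\setminus\{0\}$.

\smallskip\noindent (2) Monoids are written additively. For a fine monoid $P$, we
write $P^\times$ for its group of units, $P_\QQ=P^{gr}\otimes\QQ$, and
$\cone(P)\subseteq P_\QQ$ for the cone it generates. The monomial attached to $b$
is $z^b$. Given $Q\to P$, we write $P^{gr}/Q^{gr}$ for the cokernel. A face of $P$
is \emph{horizontal} if it does not meet the image of $Q^+$. The set of maximal
horizontal faces is denoted by $\FF$.

\smallskip\noindent (3) A \emph{normalized component} $\nu:X'\to X$ is the
normalization of a reduced irreducible component of $X$. Its \emph{boundary}
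$D_{X'}$ is the set of points $x$ at which some germ of $\nu^*\alpha(M_X)$ is
neither zero nor a unit in $\OO_{X',\bar x}$. In a chart $P$, it is the union of
the zero loci of those generators of $P$ that do not vanish identically. Hence it
is a reduced divisor.

\smallskip\noindent (4) A \emph{toroidal pair} $(Y,D)$ is a normal variety with a
reduced divisor which, \'etale locally, is \'etale over an affine toric variety
with its toric boundary. The sheaf $\Omega^1_Y(\log D)$ is locally free, with a
local basis consisting of logarithmic differentials of characters. Its
determinant is $\omega_Y(D)$.

\smallskip\noindent (5) An open set $U\subseteq X$ is \emph{large} if its
complement has codimension at least two in every irreducible component. A log
morphism $U\to Y$ is \emph{dominant} if every reduced irreducible component of $U$
dominates one of $Y$. It is \emph{separably dominant} if moreover the extensions of
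function fields are separable. An element of $\SDRat(X,Y)$ is a separably dominant
log morphism over $S$ defined on a large open set. Two such morphisms are
identified if they agree on a dense open subscheme, nilpotents and log structures
included. In the setting of \cite{IM1} they then agree wherever both are defined
\cite[Theorem D]{IM1}.

\smallskip\noindent (6) For $Y$ log smooth over $S$, let $\Omega^1_{Y/S}$ be the
sheaf of log differentials and $\omega_{Y/S}$ its determinant. We say that $Y$ is
\emph{of log general type} if $\omega_{Y/S}$ is big on each normalized component.
The hypothesis of \cite{IM1} implies this \cite[Lemma 7.2]{IM1}. The volume of a
divisor $H$ on a normal proper variety of dimension $n$ is
$\limsup_j n!\,h^0(jH)/j^n$.

Let $X_i$ be the normalized components of a proper $X$, with generic points
$\eta_i$. Let $W_i^{m,r}$ be the space of sections of
$\Sym^r\Omega^m_{X_i}(\log D_{X_i})$ on the open set where $X_i$ and $D_{X_i}$ are
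smooth. That set is large, so $W_i^{m,r}$ has finite dimension. Put
$h_i=\max_m\dim W_i^{m,r}$, where $m$ runs over the dimensions of the components
of $Y$. Let $t_i$ be the minimal number of generators of the torsion subgroup of
$\Mb^{gr}_{X,\bar\eta_i}$. We set
\[
h_r(X)=\sum_i h_i,\qquad t(X)=\sum_i t_i,\qquad
\vol(X)=\sum_i\vol(K_{X_i}+D_{X_i}).
\]

\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

\section{Components of a log smooth scheme}

Let $Y$ be log smooth over $S$. By \cite[(3.5), (1.8)]{Ka}, $Y$ has an \'etale
covering by schemes $V$ with charts $Q\to P$ having the following properties. The
kernel of $Q^{gr}\to P^{gr}$ and the torsion of its cokernel have order invertible
in $k$. The morphism
\[
V\longrightarrow A_P:=\Spec\bigl(k[P]/(z^q: q\in Q^+)\bigr)
\]
is \'etale, and $\Omega^1_{Y/S}|_V=\OO_V\otimes (P^{gr}/Q^{gr})$. From now on, a
chart of a log smooth scheme means a chart of this kind.

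As a set, $A_P$ is the union of the $\Spec k[F]$ with $F\in\FF$. The components of
$\Spec k[F]$ correspond to the characters $\chi$ of the torsion subgroup of
$F^{gr}$. The normalization of each reduced component is a toric variety with
character lattice $\bar F:=F^{gr}/\text{torsion}$, and its monoid is the
saturation of the image of $F$. At a generic point of $V$ lying over such a
component we have $\Mb_Y=P/F$.

\begin{Proposition}\label{prop:comp}
Let $\nu:Y'\to Y$ be a normalized component, with generic point $\eta$ and
boundary $D$.
\begin{enumerate}
\item $(Y',D)$ is a toroidal pair.
\item $G:=\Coker(Q^{gr}\to\Mb^{gr}_{Y,\bar\eta})$ is finite.
\item $\nu^*\omega_{Y/S}^{\otimes a}\simeq\omega_{Y'}(D)^{\otimes a}$ for some
$a\ge1$.
\item If $p=0$, there is a natural surjection
$\Omega^1_{Y'}(\log D)\to\nu^*\Omega^1_{Y/S}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Normalization commutes with \'etale base change, so (1) follows from the
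description above. Assertion (2) is Lemma~\ref{lem:monoid}\,(1).

Let $L$ be a separable closure of $k(Y')$. In a chart, the maximal ideal at $\eta$
is generated by the $z^b$ with $b\notin F$ and the $z^\tau-\chi(\tau)$ with
$\tau\in F^{gr}$ torsion. Their differentials vanish in
$\Omega^1_{Y/S}\otimes L$, because the torsion of $P^{gr}/Q^{gr}$ has invertible
order. Hence we have natural maps
\begin{equation}\label{eq:seq}
\Omega^1_{L/k}\longrightarrow\Omega^1_{Y/S}\otimes L\longrightarrow G\otimes L,
\end{equation}
where the second sends $d\log b$ to the class of $b$. In each chart,
\eqref{eq:seq} is obtained by extension of scalars from the middle maps of the
exact sequence
\begin{equation}\label{eq:seq0}
0\to B\to\bar F\otimes k_0\to (P^{gr}/Q^{gr})\otimes k_0\to G\otimes k_0\to0 ,
\end{equation}
in which $B$ is defined as the kernel. A basis of the second term is a local basis
of $\Omega^1_{Y'}(\log D)$. A basis of the third term is a local basis of
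$\nu^*\Omega^1_{Y/S}$. If $p=0$, then $G\otimes k_0=0$, and (4) follows.

\begin{Claim}
The $k_0$-subspace $B\subseteq\Omega^1_{L/k}$ does not depend on the chart.
\end{Claim}

Let $M$ be the Grothendieck group of the inverse image of $M_Y$ on $\Spec L$. In a
chart, $M=(L^\times\oplus P^{gr})/F^{gr}$. We show that $B$ is the $k_0$-span of
the forms $du/u$, where $u\in L^\times$ lies in $Q^{gr}+pM$. By
\eqref{eq:seq0}, $B$ is spanned by the $d\log z^f$ with
$f\in F^{gr}\cap(Q^{gr}+pP^{gr})$, and these forms are of the stated type.
Conversely, suppose that $u=q+p(b+v)$ in $M$, with $q\in Q^{gr}$, $b\in P^{gr}$ and
$v\in L^\times$. Then $f=q+pb$ lies in $F^{gr}$ and $u=z^fv^p$. Hence
$du/u=d\log z^f\in B$. This proves the claim.

\smallskip
Choose bases of $B$ and of $G\otimes k_0$. By \eqref{eq:seq} they give an
isomorphism
\[
\iota:\det\Omega^1_{L/k}\longrightarrow\omega_{Y/S}\otimes L ,
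\]
which is canonical up to $k_0^\times$. Therefore the Galois group of $L/k(Y')$ acts
on $\iota$ by a character with values in $k_0^\times$. This character has finite
image, since $\iota$ is defined over a finite extension. So $\iota^{\otimes a}$ is
defined over $k(Y')$ for some $a\ge1$. By \eqref{eq:seq0}, in every chart $\iota$
sends a generator of $\omega_{Y'}(D)$ to a generator of $\nu^*\omega_{Y/S}$. This
gives (3).
\end{proof}

Next we compare boundaries under a log morphism.

\begin{Lemma}\label{lem:boundary}
Let $X$ be a proper fine log scheme over $S$, and let $f:U\to Y$ be a dominant log
morphism on a large open set. Let $X_i$ be a normalized component of $X$, and let
$U_i\subseteq X_i$ be the preimage of $U$. Then $f$ induces a dominant morphism
$\phi:U_i\to Y'$ to a normalized component of $Y$, and
$\phi^{-1}(D_{Y'})\subseteq D_{X_i}$. If $m=\dim Y'$, then
\[
\phi^*H^0\bigl(Y',\omega_{Y'}(D_{Y'})^{\otimes r}\bigr)\subseteq W_i^{m,r}.
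\]
\end{Lemma}

\begin{proof}
The morphism $\phi$ exists because $U_i$ is normal. Suppose that
$\phi(x)\in D_{Y'}$. Choose a germ $b$ of $M_Y$ such that $\alpha(b)$ is a non-zero
non-unit on $Y'$ at $\phi(x)$. The homomorphism of strict henselizations induced
by $\phi$ is local, and it is injective because $\phi$ is a dominant morphism of
normal varieties. Hence $\alpha(f^*b)$ is a non-zero non-unit on $X_i$ at $x$, so
$x\in D_{X_i}$.

The last assertion can be checked at the points $x$ of codimension one, all of
which lie in $U_i$. Locally, $\omega_{Y'}(D_{Y'})$ is generated by a wedge product
of logarithmic differentials of characters. If $x\notin D_{X_i}$, these characters
pull back to units. If $x\in D_{X_i}$, the logarithmic differential of any
non-zero function has at most a logarithmic pole at $x$.
\end{proof}

\section{Rigidity of log morphisms}

We begin by counting the log morphisms over a given map of generic points.

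\begin{Lemma}\label{lem:lifts}
Let $Y$, $\eta$ and $G$ be as in Proposition~\ref{prop:comp}. Let $K$ be a field,
and give $\Spec K$ a fine log structure $M_K$ over $S$. Suppose that the torsion
subgroup of the geometric stalk $\Lambda$ of $\Mb_K^{gr}$ has $t$ generators. Then
a $k$-morphism $\Spec K\to Y$ with image $\eta$ underlies at most $|G|^{1+t}$ log
morphisms over $S$.
\end{Lemma}

\begin{proof}
Such a log morphism is determined by a homomorphism $M^{gr}_{Y,\bar\eta}\to M$,
where $M$ is the geometric stalk of $M_K^{gr}$. Any two of these homomorphisms
agree on units and on $Q$, so they differ by an element of $\Hom(G,M)$. The group
$M$ is an extension of $\Lambda$ by $(K^{\mathrm{sep}})^\times$. Finally,
$\#\Hom(G,(K^{\mathrm{sep}})^\times)\le|G|$ and $\#\Hom(G,\Lambda)\le|G|^t$.
\end{proof}

Now let $X$ be saturated and log smooth over $S$, and let $x$ be a geometric point.
After localizing a chart $P$, we may assume that $P/P^\times=\Mb_{X,x}$. We call
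this a \emph{chart at $x$}. Then $P$ is saturated, and the torsion of $P^{gr}$ lies
in $P^\times$. The image of $x$ lies in $\Spec k[P^\times]$, hence in every
$\Spec k[F]$. In particular, each $F\in\FF$ comes from a generic point of $X$ that
specializes to $x$.

\begin{Lemma}\label{lem:red}
Let $X$ be saturated and log smooth over $S$, let $U\subseteq X$ be open, and let
$Y$ be separated. Two log morphisms $f,g:U_{\red}\to Y$ that agree on a dense open
set are equal.
\end{Lemma}

\begin{proof}
The underlying morphisms of schemes are equal. Take a chart $P$ at a point $x$,
and let $a$ be a germ of $M_Y$ at $f(x)$. Write $g^*a-f^*a=u+b$, with $u$ a unit
and $b\in P^{gr}$. This section is trivial at the generic points. So for a
component through $x$ with face $F$, we have $b\in F^{gr}$ and $z^b=u^{-1}$ on that
component. Thus $z^b$ is invertible at a point of the closed orbit of the
corresponding toric variety. Every invariant prime divisor contains that orbit, so
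$z^b$ is invertible on the whole toric variety, and $b\in P^\times$. Hence
$g^*a-f^*a$ is a unit on a reduced scheme which equals $1$ at the generic points.
It is therefore equal to $1$.
\end{proof}

We use the Bogomolov--Sommese theorem in the following form
\cite[Corollary 6.9]{EV}. Let $Z$ be a smooth projective variety in characteristic
zero, and $E$ a simple normal crossing divisor on it. Then every invertible
subsheaf of $\Omega^j_Z(\log E)$ has Iitaka dimension at most $j$. For results
related to the next proposition, without boundaries, see \cite{HKP}.

\begin{Proposition}\label{prop:vanish}
Assume $p=0$. Let $(X',D_{X'})$ and $(Y',D_{Y'})$ be proper toroidal pairs with
$\omega_{Y'}(D_{Y'})$ big. Let $\phi:U'\to Y'$ be a dominant morphism on a large
open set of $X'$, with $\phi^{-1}(D_{Y'})\subseteq D_{X'}$. Put $K=k(X')$, and let
\[
v:\phi^*\Omega^1_{Y'}(\log D_{Y'})\otimes\bar K\longrightarrow\bar K
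\]
be a linear form. Suppose that, for some $N\ge1$, the power $v^N$ is a section over
$U'$ of $\Sym^N\phi^*\Omega^1_{Y'}(\log D_{Y'})^\vee$. Then $v=0$.
\end{Proposition}

\begin{proof}
Suppose $v\ne0$, so that $m=\dim Y'\ge1$. Choose $r$ such that
$\omega_{Y'}(D_{Y'})^{\otimes r}$ defines a birational map. Let $\theta$ be a local
generator of $\omega_{Y'}(D_{Y'})$. Contracting $\theta$ with $v$ and pulling back,
we obtain $\xi\in\Omega^{m-1}_{K/k}\otimes\bar K$. It is non-zero because $p=0$.

For a global section $\sigma=a\theta^r$, put
\[
\tau(\sigma)=(\phi^*a)^N\,\xi^{rN}.
\]
This does not depend on $\theta$. Its coefficients are polynomials in the
coefficients of $v^N$ and in regular functions. Hence $\tau(\sigma)$ is a section
of $\Sym^{rN}\Omega^{m-1}_{X'}(\log D_{X'})$ over $U'$. This sheaf is locally free
and $X'$ is normal, so $\tau(\sigma)$ extends to $X'$. Since $\xi^{rN}$ is defined
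over $K$, so is the line spanned by $\xi$.

Take a projective resolution $Z\to X'$ with a simple normal crossing divisor $E$
containing the preimage of $D_{X'}$. The line spanned by $\xi$ defines a saturated
invertible subsheaf $A\subseteq\Omega^{m-1}_Z(\log E)$. It is a subbundle in
codimension one, so the $\tau(\sigma)$ pull back to sections of $A^{\otimes rN}$.
Their ratios $\phi^*(\sigma/\sigma')^N$ generate a field of transcendence degree
$m$. Thus $A$ has Iitaka dimension at least $m$, contrary to the
Bogomolov--Sommese theorem.
\end{proof}

\begin{Theorem}[= Theorem~\ref{thm:rigid}]
Let $X$ and $Y$ be as in Theorem~\ref{thm:main}\,(2). Two dominant log morphisms
$f,g:U\to Y$ over $S$, defined on a large open set, are equal as soon as they
agree on a dense open subset of $U_{\red}$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:red}, $f$ and $g$ agree on $U_{\red}$. So for each local section
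$b$ of $M_Y$ there is a unique unit $\delta(b)$ with $g^*b=f^*b+\delta(b)$. Let $I$
be the ideal generated by the $\delta(b)-1$ and by the $g^*a-f^*a$ for
$a\in\OO_Y$. It is contained in the nilradical, and we have to show that $I=0$. The
two families of generators form a log derivation modulo $I^2$. Hence they define a
surjection
\begin{equation}\label{eq:der}
f^*\Omega^1_{Y/S}\longrightarrow I/I^2 .
\end{equation}

First we introduce a filtration. Let $\eta$ be a geometric generic point of $X$.
The map $Q\to\Mb_{X,\eta}$ is an integral local homomorphism of sharp monoids, so
it is injective. By Lemma~\ref{lem:monoid}\,(1) and saturation, we may regard
$\Mb^{gr}_{X,\eta}$ as a lattice in $Q_\QQ$, and $\Mb_{X,\eta}$ as the set of
lattice points of $\cone(Q)$. For a chart $P$ at a point and $F\in\FF$, we thus
obtain a projection
\[
\pi_F:P_\QQ\to Q_\QQ .
\]
It has kernel $F_\QQ$, is the identity on $Q_\QQ$, and maps $\cone(P)$ onto
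$\cone(Q)$.

Fix a linear form $\rho$ on $Q_\QQ$ that is positive on $\cone(Q)\setminus\{0\}$.
For $0<c\le\infty$, put
\[
\ia=Q^++\cone(Q),\qquad \ia_c=\ia\cup\{y\in\cone(Q):\rho(y)\ge c\}.
\]
The set $\cone(Q)\setminus\ia$ is bounded. Let $\Fil^c$ be the ideal of the strict
local ring $\OO_{X,\eta}$ generated by the $\alpha(b)$ whose class $\bar b$ lies in
$\ia_c$. Define $\Fil^{>c}$ in the same way, with a strict inequality.

By saturation, $\alpha(b)=0$ if $\bar b\in\ia$. So the filtration is finite and
$\Fil^\infty=0$. Since $p=0$, the rings $k[F^{gr}]$ are reduced, so $\Fil^c$ is the
maximal ideal for small $c$. The chart also shows that $\Fil^c/\Fil^{>c}$ is a
vector space over the residue field. It has a basis consisting of one element
$\alpha(\tilde b)$ for each $b\in\Mb_{X,\eta}\setminus\ia$ with $\rho(b)=c$, where
$\tilde b$ is any lift of $b$.

\begin{Claim}\label{claim:gen}
Let $P$ be a chart at $x$. Suppose that $s\in\OO_{X,x}$ lies in $\Fil^c$ at every
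generic point specializing to $x$. Then $s$ belongs to the ideal generated by the
$z^b$ such that $b\in P$ and $\pi_F(b)\in\ia_c$ for all $F\in\FF$.
\end{Claim}

Let $J_F\subseteq k[P]$ be the ideal spanned by the $z^b$ with $\pi_F(b)\in\ia_c$.
Order the finitely many remaining classes in $P/F$ by the value of $\rho$. This
gives a finite filtration of $k[P]/J_F$ whose quotients are $k[F]$-submodules of
$k[F^{gr}]$. Hence the associated points of $k[P]/J_F$ are the generic points of
$\Spec k[F]$. This property is preserved by \'etale base change, and $J_F$
localizes to $\Fil^c$ at these points. So $s\in J_F\OO_{X,x}$ for every $F$. By
flatness, $s\in(\bigcap_FJ_F)\OO_{X,x}$, which is the claim.

\smallskip
Suppose now that $I$ is non-zero at some generic point. Let $c$ be the largest
number such that $I\subseteq\Fil^c$ at all generic points. Then $0<c<\infty$, and
there is an $\eta$ with $I_\eta\not\subseteq\Fil^{>c}$. Let $X'$ be its normalized
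component, $K=k(X')$, and $U'\subseteq X'$ the preimage of $U$.

Since $I_\eta^2\subseteq\Fil^{>c}$, the map \eqref{eq:der} induces a non-zero
linear map from $f^*\Omega^1_{Y/S}\otimes\bar K$ to $\Fil^c/\Fil^{>c}$. Choose a
class $b$ for which the corresponding coordinate is non-zero. Choose $N\ge1$ with
$Nb=q\in Q$. The units of $\OO_{X,\eta}$ form a divisible group, so we can choose
the lift $\tilde b$ with $N\tilde b=q$ in $M_{X,\eta}$. Let
\[
v:f^*\Omega^1_{Y/S}\otimes\bar K\to\bar K
\]
be the coordinate with respect to $\alpha(\tilde b)$. The Galois group of
$\bar K/K$ acts trivially on $\Mb_{X,\eta}\subseteq Q_\QQ$ and fixes $q$. It
therefore changes $\tilde b$ only by $N$-th roots of unity, and $v^N$ is defined
over $K$.

\begin{Claim}\label{claim:reg}
$v^N$ is regular on $U'$.
\end{Claim}

Let $x$ be a geometric point of $U'$, and embed $\OO_{X',x}$ in $\bar K$. Take a
chart $P$ at the image of $x$, and let $F\in\FF$ be the face of $\eta$. Let $\beta$
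be a germ of $f^*\Omega^1_{Y/S}$ at this point, and lift its image under
\eqref{eq:der} to $s\in I$. By Claim~\ref{claim:gen},
\[
s=\sum_j a_jz^{b_j},\qquad\text{with $\pi_{F'}(b_j)\in\ia_c$ for all $F'\in\FF$.}
\]
Only the terms with $\pi_F(b_j)=b$ contribute to $v(\beta)$. Such a term
contributes $\bar a_ju_j$, where $\bar a_j\in\OO_{X',x}$, $u_j\in\bar K$,
$Nb_j-q\in F^{gr}$ and $u_j^N=z^{Nb_j-q}$.

By Lemma~\ref{lem:monoid}\,(2), we can write $b_j=y+b'$ in $P_\QQ$, with
$y\in\cone(Q)$ and $b'\in\cone(F_1)$ for some $F_1\in\FF$. Then
\[
y=\pi_{F_1}(b_j)\in\ia_c,\qquad b=y+\pi_F(b'),\qquad \pi_F(b')\in\cone(Q).
\]
Since $b\notin\ia$, we have $y\notin\ia$. Hence $\rho(y)\ge c=\rho(b)$. This forces
$\pi_F(b')=0$ and $y=b$. So $Nb_j-q=Nb'$ lies in $\cone(P)$. By saturation,
$Nb_j-q\in P\cap F^{gr}=F$. Therefore $u_j$, and with it $v(\beta)$, is integral
over $\OO_{X',x}$. Since $X'$ is normal, the claim follows.

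\smallskip
Let $\phi:U'\to Y'$ be the morphism of Lemma~\ref{lem:boundary}. Composing $v$ with
the surjection of Proposition~\ref{prop:comp}\,(4), we get a non-zero linear form
on $\phi^*\Omega^1_{Y'}(\log D_{Y'})\otimes\bar K$ whose $N$-th power is regular on
$U'$. By Proposition~\ref{prop:comp}\,(1) and (3), both components are toroidal and
$\omega_{Y'}(D_{Y'})$ is big. This contradicts Proposition~\ref{prop:vanish}. So
$I$ vanishes at all generic points.

Finally, apply Claim~\ref{claim:gen} with $c=\infty$. Locally, $I$ lies in the
ideal generated by the $z^b$ with $\pi_F(b)\in\ia$ for all $F$. Write such a $b$ as
$y+b'$, as above. Then $y=\pi_{F_1}(b)\in\ia$, so $b-q'\in\cone(P)$ for some
$q'\in Q^+$. By saturation $b-q'\in P$, and hence $z^b=0$ on $X$. Thus $I=0$.
\end{proof}

\section{Counterexamples with a non-reduced source}

The three examples below prove the three parts of Theorem~\ref{thm:counter}. We
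use the following fact \cite[(3.9)]{Ka}. Let $f:X\to Y$ be a log morphism over $S$
and $\mathcal N\subseteq\OO_X$ an ideal of square zero. Then the log morphisms over
$S$ that agree with $f$ modulo $\mathcal N$ correspond bijectively to
$\Hom(f^*\Omega^1_{Y/S},\mathcal N)$.

\begin{Example}[positive characteristic]
Let $Z$ be a smooth projective surface of general type with a non-zero vector
field $v$. Such surfaces exist in positive characteristic \cite{La}. Take $Q=\NN$
and an integer $\ell\ge2$ prime to $p$. Give $B=\Spec k[\epsilon]/(\epsilon^\ell)$
the chart $\NN\ni1\mapsto\epsilon$, with $Q\to\NN$ multiplication by $\ell$.

Then $X=Z\times B$ is saturated, log smooth and integral over $S$, and
$\omega_{X/S}$ is the pull-back of $\omega_Z$. The derivations
$\lambda\epsilon^{\ell-1}v$, for $\lambda\in k$, give automorphisms of $X$ over $S$
that are pairwise distinct at the generic point.
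\end{Example}

\begin{Example}[a non-saturated log structure]
Let $p=0$ and $Q=\NN$. Let $C=C_0\cup C_1$ consist of two elliptic curves meeting
transversally at one point $o$. Realize $C$ as the fibre $t=0$ of a family of
curves with regular total space, and give it the induced log structure. Put
$\mathcal L=\OO(-3C_0)|_C$. The inclusion $\OO(-6C_0)\subseteq\OO$ makes
$\OO_C\oplus\mathcal L$ an algebra. Let $X$ be its spectrum.

Locally $t=xy$, where $x$ and $y$ define $C_0$ and $C_1$. The generator $w$ of
$\mathcal L$ corresponding to $x^3$ satisfies $w^2=x^6$. Let
$P\subseteq\ZZ^2\times\ZZ/2$ be generated by $(1,0,0)$, $(0,1,0)$ and $(3,0,1)$, and
send these generators to $x$, $y$ and $w$. Multiplying $x$ by a unit $u$ multiplies
$w$ by $u^3$, so these charts define a fine log structure on $X$. Since
$k[P]=k[x,y,w]/(w^2-x^6)$, the morphism $X\to C$ is log \'etale. So $X$ is log
smooth over $S$, and it is integral over $S$ because $Q=\NN$. The sheaf
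$\Omega^1_{X/S}$ is the pull-back of the ample sheaf $\omega_C$.

The subsheaf $\mathcal N=y\mathcal L$ is an ideal of square zero, killed by $x$ and
$w$. It is the line bundle $\mathcal L|_{C_0}(-o)\simeq\OO_{C_0}(2o)$ on $C_0$.
Since $\omega_C|_{C_0}\simeq\OO_{C_0}(o)$, we get
\[
\Hom(\Omega^1_{X/S},\mathcal N)\simeq H^0(C_0,\OO_{C_0}(o))\ne0 .
\]
This gives infinitely many automorphisms of $X$ over $S$, pairwise distinct at the
generic point over $C_0$.
\end{Example}

\begin{Example}[a non-integral morphism]
Let $p=0$ and $Q=\NN^2$. Let $Y$ be a smooth projective curve of genus at least
two, with the log structure pulled back from $S$. A log morphism to $Y$ over $S$ is
then just a morphism of $k$-schemes. Choose a point $o\in Y$, a local parameter $y$
at $o$, and an integer $n\ge1$ with $H^0(Y,T_Y(no))\ne0$.

Let $s_1,s_2$ be coordinates on $\AAA^2$. Consider $Y\times\AAA^2$ with the
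boundary formed by $\{o\}\times\AAA^2$ and $s_1s_2=0$. Its fan is the octant, with
coordinates the orders of $y,s_1,s_2$. Put
\[
\begin{aligned}
w_1&=(1,0,0), & w_2&=(1,n,0), & w_3&=(0,1,0),\\
w_4&=(0,1,1), & w_5&=(0,1,2), & w_6&=(0,0,1),
\end{aligned}
\]
and subdivide the octant into the cones
\[
\langle w_1,w_5,w_6\rangle,\quad\langle w_1,w_2,w_5\rangle,\quad
\langle w_2,w_4,w_5\rangle,\quad\langle w_2,w_3,w_4\rangle .
\]
Let $\mathcal X\to Y\times\AAA^2$ be the resulting toroidal modification, and let
$E_i$ be the divisor of $w_i$. The morphism
$(s_1^3,s_2^3):\mathcal X\to\Spec k[Q]$ is log smooth. Its fibre $X$ over the origin
is proper, saturated and log smooth over $S$. The components of $X$ are the
surfaces $E_4$ and $E_5$. Both dominate $Y$ under the projection $f_0:X\to Y$.

Along $E_2,E_3,E_4,E_5$, the function $s_1s_2/y^n$ has orders $0,1,2,3$, and
$(s_1s_2/y^n)^2/s_2^3$ has orders $0,2,1,0$. Hence $s_1s_2\,\OO_Y(no)$ generates an
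ideal $\mathcal N$ of square zero on $X^\circ=X\setminus(E_1\cup E_6)$. Both $E_4$
and $E_5$ have multiplicity $3$ in $X$. So $\mathcal N$ is non-zero at the generic
point of $E_4$ and zero at the generic point of $E_5$.

Let $\Gamma$ be the closure in $X$ of the support of $\mathcal N$. It is the union
of $E_4$ and a set of dimension at most one. Since $E_4\subseteq X^\circ$, the set
$\Gamma\setminus X^\circ$ is finite. Thus $U=X^\circ\cup(X\setminus\Gamma)$ is
large. For $\lambda\in H^0(Y,T_Y(no))$, glue $f_0+s_1s_2\lambda$ on $X^\circ$ to
$f_0$ on $X\setminus\Gamma$. The resulting morphisms $U\to Y$ are pairwise distinct
at the generic point of $E_4$.
\end{Example}

\section{The case of the trivial log structure}

This section proves Theorem~\ref{thm:count}. We keep its notation and put
$L=k(Y)$.

Let $\partial=(\partial_1,\dots,\partial_m)$ be $k$-derivations of a field
$E\supseteq k$. Evaluation on $\partial_1\wedge\dots\wedge\partial_m$ defines an
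$E$-linear map $\Sym^j\Omega^m_{E/k}\to E$ for each $j$. We denote it by
$\sigma\mapsto\sigma(\partial)$.

\begin{Lemma}\label{lem:bounded}
Let $R\supseteq k$ be a discrete valuation ring with fraction field $E$. Suppose
that the $\partial_i$ preserve $R$ and kill a uniformizer. Then
$(\Phi^*\sigma)(\partial)\in R$ for every $k$-embedding $\Phi:L\to E$ and every
$\sigma\in H^0(Y,\omega^{\otimes r})$.
\end{Lemma}

\begin{proof}
By properness, $\Phi$ extends to $\Spec R\to Y$. The derivations extend to the
strict henselization $R^{sh}$, and $\Spec R^{sh}$ maps to a toric chart of $Y$.
There we can write
\[
\Phi^*\sigma=a\,(d\log u_1\wedge\dots\wedge d\log u_m)^r,
\]
with $a\in R^{sh}$ and non-zero $u_j\in\operatorname{Frac}R^{sh}$. Each $u_j$ is a
unit times a power of the uniformizer, so $\partial_iu_j/u_j\in R^{sh}$. Hence
$(\Phi^*\sigma)(\partial)\in R^{sh}\cap E=R$.
\end{proof}

\begin{Theorem}[= Theorem~\ref{thm:count}]
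At most $\Delta^{(m+2)\dim W}$ separable $k$-embeddings $\phi:L\to K$ satisfy
$\phi^*H^0(Y,\omega^{\otimes r})\subseteq W$.
\end{Theorem}

\begin{proof}
Fix a non-zero section $\sigma_0$ of $\omega^{\otimes r}$. The ratios
$\sigma/\sigma_0$ of sections generate $L$, so their differentials span
$\Omega^1_{L/k}$. We may therefore choose sections $\sigma_1,\dots,\sigma_m$ such
that the $y_i=\sigma_i/\sigma_0$ form a separating transcendence basis. Since $k$
is infinite, the primitive element theorem gives a section $\sigma_{m+1}$ such that
$L=k(y_1,\dots,y_{m+1})$, where $y_{m+1}=\sigma_{m+1}/\sigma_0$. Put
\[
J=\sigma_0^{m+1}\,dy_1\wedge\dots\wedge dy_m .
\]
If $\sigma_i=a_i\theta^r$ for a local generator $\theta$ of $\omega$, then
\[
J=\sum_{i=0}^m(-1)^ia_i\,da_0\wedge\dots\wedge\widehat{da_i}\wedge\dots\wedge da_m
\cdot\theta^{(m+1)r}.
\]
So $J$ is a regular section of $\omega^{\otimes e}$.

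Let $\widehat Y\subseteq\PP^{m+2}$ be the closure of the image of
\[
(\sigma_0^e:\sigma_0^{e-1}\sigma_1:\dots:\sigma_0^{e-1}\sigma_{m+1}:J^r).
\]
It has function field $L$. Its affine coordinates are $y_1,\dots,y_{m+1}$ and
\begin{equation}\label{eq:last}
y_{m+2}=(dy_1\wedge\dots\wedge dy_m)^r/\sigma_0 .
\end{equation}
Its homogeneous coordinate ring embeds in
$\bigoplus_jH^0(Y,\omega^{\otimes rej})$. Hence
$\deg\widehat Y\le(re)^m\vol(\omega)$.

Let $\Sigma$ be any finite set of embeddings as in the statement. It is enough to
bound $\#\Sigma$. By separability, $\phi^*(dy_1\wedge\dots\wedge dy_m)\ne0$ for
$\phi\in\Sigma$. Since $K$ is infinite, there are derivations
$\partial=(\partial_1,\dots,\partial_m)$ of $K/k$ on which none of these forms
vanishes. Let $W_0\subseteq K$ be the image of $W$ under evaluation on $\partial$.

For $s=(s_0,\dots,s_{m+1})$, let $\Wr(s)$ be the determinant whose rows are
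$(s_0,\dots,s_m)$ and $(\partial_is_0,\dots,\partial_is_m)$ for $1\le i\le m$. If
$s_0\ne0$, then
\[
\Wr(s)=s_0^{m+1}\det\bigl(\partial_i(s_j/s_0)\bigr)_{1\le i,j\le m}.
\]
Let $Z$ be the set of $s\in W_0^{m+2}$ that satisfy
\begin{equation}\label{eq:system}
\begin{gathered}
s_0\ne0,\qquad\Wr(s)\ne0,\\
(s_0^e:s_0^{e-1}s_1:\dots:s_0^{e-1}s_{m+1}:\Wr(s)^r)\in\widehat Y .
\end{gathered}
\end{equation}
For $\phi\in\Sigma$, the tuple $s_i=(\phi^*\sigma_i)(\partial)$ belongs to $Z$. It
determines $\phi$, since $\phi(y_i)=s_i/s_0$. Thus $\#\Sigma\le\#Z$.

The variety $\widehat Y$ is cut out, as a set, by forms of degree at most
$\deg\widehat Y$; one may take cones over its linear projections. Each coordinate
in \eqref{eq:system} is a $K$-valued polynomial of degree at most $e$ on the affine
$k$-space $W_0^{m+2}$. Expand the resulting equations in a $k$-basis of $K$. We see
that $Z$ is open in a closed set $Z_1$ defined over $k$ by equations of degree at
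most $e\deg\widehat Y\le\Delta$.

\begin{Claim}\label{claim:conv}
Let $E$ be a field containing $K$ to which the $\partial_i$ have been extended. If
$s\in E^{m+2}$ satisfies \eqref{eq:system}, then there is a $k$-embedding
$\Phi:L\to E$ with $s_i=(\Phi^*\sigma_i)(\partial)$ for all $i$.
\end{Claim}

Since $\Wr(s)\ne0$, the elements $s_1/s_0,\dots,s_m/s_0$ have linearly independent
differentials. As $k$ is perfect, they are algebraically independent over $k$. So
the $E$-point of $\widehat Y$ in \eqref{eq:system} lies over the generic point, and
it defines an embedding $\Phi$. We have $\Phi(y_i)=s_i/s_0$ for $i\le m+1$, and
\[
\Phi(y_{m+2})=\Wr(s)^r/s_0^e=\det\bigl(\partial_i\Phi(y_j)\bigr)^r/s_0 .
\]
Comparing with \eqref{eq:last}, we get $(\Phi^*\sigma_0)(\partial)=s_0$. The other
equalities follow from $\sigma_i=y_i\sigma_0$.

\begin{Claim}
$Z$ is finite.
\end{Claim}

Otherwise $Z$ contains an irreducible curve. Let $T$ be its smooth projective
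model, and let $E$ be the function field of $T\times_k\Spec K$. Extend the
$\partial_i$ to $E$ by letting them kill $k(T)$. The generic point of the curve is
a tuple $s$ with entries in $W_0\otimes_kk(T)\subseteq E$, and it satisfies
\eqref{eq:system}.

For a closed point $\tau\in T$, let $R$ be the local ring of $T\times_k\Spec K$ at
$\tau$. The $\partial_i$ preserve $R$ and kill a uniformizer chosen in $k(T)$. By
Claim~\ref{claim:conv} and Lemma~\ref{lem:bounded}, every $s_i$ lies in $R$.

Write $s_i=\sum_jc_{ij}w_j$, where $\{w_j\}$ is a $k$-basis of $W_0$ and
$c_{ij}\in k(T)$. The $w_j$ are linearly independent over $k$ in the residue field
$K$ of $R$. Hence the valuation of $s_i$ is the minimum of the valuations of the
$c_{ij}$. So the $c_{ij}$ are regular at every point of $T$, and they are constant.
This is a contradiction, and the claim follows.

\smallskip
The points of $Z$ are therefore isolated points of $Z_1$. By B\'ezout's inequality
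\cite[Example 12.3.1]{Fu}, a closed subset of $\AAA^n$ defined by equations of
degree at most $\Delta$ has at most $\Delta^n$ isolated points. Here
$n=(m+2)\dim W_0\le(m+2)\dim W$, and the theorem follows.
\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y_1,\dots,Y_s$ be the normalized components of $Y$. Put $m_j=\dim Y_j$, and
let $G_j$ be the finite group of Proposition~\ref{prop:comp}\,(2). By the same
proposition, $(Y_j,D_{Y_j})$ is toroidal and $\omega_{Y_j}(D_{Y_j})$ is big. Choose
$r$ such that the $r$-th power of each of these sheaves defines a birational map.
Let $\Delta_j$ be the constant of Theorem~\ref{thm:count} for $Y_j$, with
$\Delta_j=1$ if $m_j=0$. Put
\[
C_0=\sum_{j=1}^s|G_j|\,\Delta_j^{m_j+2}.
\]
We may assume that $\SDRat(X,Y)$ is not empty. Then $h_i\ge1$ for every $i$, by
Lemma~\ref{lem:boundary} and separability.

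Consider case (1). The local ring of $X$ at $\eta_i$ is the field $k(X_i)$. Since
$Y$ is of finite type and the log structures are fine, an element of $\SDRat(X,Y)$
is determined by the log morphisms $\Spec k(X_i)\to Y$ that it induces. Each of
these has an underlying separable embedding $k(Y_j)\to k(X_i)$ for some $j$. By
Lemma~\ref{lem:boundary} and Theorem~\ref{thm:count}, there are at most
$\Delta_j^{(m_j+2)h_i}$ possibilities for this embedding. By
Lemma~\ref{lem:lifts}, each embedding has at most $|G_j|^{1+t_i}$ logarithmic lifts.
Therefore
\[
\#\SDRat(X,Y)\le\prod_i\sum_j|G_j|^{1+t_i}\Delta_j^{(m_j+2)h_i}
\le\prod_iC_0^{\,h_i+t_i}=C_0^{\,h_r(X)+t(X)}.
\]

In case (2), the restriction map $\SDRat(X,Y)\to\SDRat(X_{\red},Y)$ is injective by
Theorem~\ref{thm:rigid}. The log schemes $X$ and $X_{\red}$ have the same
invariants $h_i$ and $t_i$. So the same bound holds, by case (1).

Finally, suppose that $X$ and $Y$ have pure dimension $n$. Then
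$h_i=h^0(X_i,r(K_{X_i}+D_{X_i}))$. This linear system contains the pull-back of a
birational linear system on some $Y_j$. Hence its image is a non-degenerate variety
of dimension $n$ in $\PP^{h_i-1}$. The degree $d_i$ of the image satisfies
\[
1\le d_i\le r^n\vol(K_{X_i}+D_{X_i})\qquad\text{and}\qquad h_i\le d_i+n .
\]
Thus $h_r(X)\le(n+1)r^n\vol(X)$, and both bounds hold with
$C=C_0^{(n+1)r^n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
The group of automorphisms injects into $\SDRat(X,X)$. This follows from
Lemma~\ref{lem:red} when $X$ is reduced, and from Theorem~\ref{thm:rigid} in the
other case. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{Remark}
In case (1) it is enough that $X$ be separated and of finite type. Replace each
$X_i$ by a normal compactification, and add the divisors at infinity to $D_{X_i}$.
The inclusion of forms in Lemma~\ref{lem:boundary} remains valid, because $Y'$ is
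proper. The rest of the proof is unchanged.
\end{Remark}

\begin{Remark}\label{rem:sharp}
The exponential order cannot be improved. Take $Q=\NN$. Let $Y$ be a smooth curve
of genus two whose hyperelliptic involution fixes two distinct points $a$ and $b$;
such curves exist in every characteristic. Give $Y$ the log structure pulled back
from $S$. Form a chain $X_n$ of $n$ copies of $Y$, gluing consecutive copies
alternately at $a$ and at $b$. Give $X_n$ the log structure of a smoothing with
regular total space.

Then $X_n$ is connected, semistable, saturated, log smooth and integral over $S$,
and $\vol(X_n)=4n-2$. Each component may be mapped to $Y$ by the identity or by the
involution. Hence $\#\SDRat(X_n,Y)\ge2^n$.
\end{Remark}

\section*{Appendix}
\setcounter{Theorem}{0}
\renewcommand{\theTheorem}{A.\arabic{Theorem}}

We record two standard facts about monoids that were used above. Recall that the
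faces of a fine monoid $P$ correspond bijectively to the faces of $\cone(P)$.

\begin{Lemma}\label{lem:monoid}
Let $Q\to P$ be a homomorphism of fine monoids, with $Q$ sharp and
$\FF\ne\emptyset$.
\begin{enumerate}
\item For $F\in\FF$, the image of $\cone(Q)$ in $(P/F)_\QQ$ is $\cone(P/F)$. In
particular, $\Coker(Q^{gr}\to(P/F)^{gr})$ is finite.
\item Every $b\in\cone(P)$ is the sum of an element of the image of $\cone(Q)$ and
an element of $\cone(F_1)$, for some $F_1\in\FF$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $P/F$ is sharp, its cone is generated by its extremal rays. Each ray
corresponds to a face of $P$ that strictly contains $F$. By maximality, this face
contains the image of some $q\in Q^+$. That image is not in $F$, so it spans the
ray.

(2) Fix $F\in\FF$. Choose a linear form $\lambda$ on $P_\QQ$ that vanishes on $F$
and is positive on $P\setminus F$. Then $\lambda$ is positive on
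$\cone(Q)\setminus\{0\}$. Consider the rational polyhedron
\[
\{y\in\cone(Q):b-y\in\cone(P)\}.
\]
It contains $0$, and it is bounded because $\lambda(y)\le\lambda(b)$ on it. Choose a
point $y$ of it at which $\lambda$ is maximal.

Suppose that the smallest face of $\cone(P)$ containing $b-y$ contained the image of
some $q\in Q^+$. Then $y+\varepsilon q$ would lie in the polyhedron for small
$\varepsilon>0$, contrary to the choice of $y$. Hence this face is horizontal, and
it is contained in $\cone(F_1)$ for some $F_1\in\FF$.
\end{proof}

\end{document}
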